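\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=28truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\W}{\mathscr W}
\newcommand{\F}{\mathscr F}
\newcommand{\CC}{\mathscr C}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\id}{\operatorname{id}}

\title[Analytic torsion for all deformation types]{Analytic torsion for $K3^{[2]}$-type manifolds with involution: the invariant of an arbitrary deformation type}
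\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant, Imaike's analytic torsion invariant on every deformation type of $K3^{[2]}$-type manifolds with antisymplectic involution. It is always a power of the Petersson norm of an automorphic form whose divisor is the root divisor. Except for double EPW sextics, it is an explicit power of Yoshikawa's invariant or of a Prym analogue of it, and so is given by Borcherds products and theta constants. We also prove that the invariant is birational and compute its singularity along each component of the discriminant.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Yoshikawa \cite{Y1} used equivariant analytic torsion to define an invariant $\tau_{M_0}$ of 2-elementary K3 surfaces of type $M_0$. Ma--Yoshikawa \cite{MY} expressed it, for each of the 75 types, by a Borcherds product and a Siegel modular form. A four-dimensional analogue $\tau$ was found by Imaike \cite{I1}. In \cite{I2} he showed that $\log\tau$ has logarithmic singularities with rational coefficients, and that $\tau$ is proportional to a power of $\tau_{M_0}$ for 25 deformation types: the Hilbert squares of 24 types of 2-elementary K3 surfaces, and one Mukai flop. Here we treat all deformation types.

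\medskip

Let $X$ be a manifold of $K3^{[2]}$-type with an antisymplectic involution $\iota$, and let $F=X^\iota$ be the fixed surface. In terms of an invariant Ricci-flat K\"ahler metric of volume $1$, the invariant is
\begin{equation}\label{def}
\tau(X,\iota)=\tau_\iota(\bar\Omega^1_X)\,\tau(\bar\OO_F)^{-2}\vol(F)^{-2}\vol_{L^2}(H^1(F,\Z)).
\end{equation}
Here $\vol(F)$ is the product of the volumes of the components, and the last factor is the Gram determinant of an integral basis.

By Joumaah \cite{J}, a deformation type is given by the invariant lattice $M\subset L_2\cong H^2(X,\Z)$ and a K\"ahler-type chamber $\K$ of $M$. Put
$$
N=M^\perp,\qquad r=\operatorname{rk}M-1 .
$$
The lattice $N$ is 2-elementary of signature $(2,20-r)$. Let $l$ and $\delta_N$ be the length and the parity of its discriminant form, and let $\Omega_N$ be the connected period domain. By a \emph{wall class} we mean $\delta\in L_2$ with $\delta^2=-2$, or with $\delta^2=-10$ and $(\delta,L_2)=2\Z$. The invariant is a function $\tau_{M,\K}$ on the complement $\Omega_N^\circ$ of the hyperplanes $H_\delta=\delta^\perp$ of the wall classes in $N$. We write $\mathcal D_N$ for the reduced divisor formed by the $H_\delta$ with $\delta^2=-2$ only.

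By Lemma \ref{lattice} there are three cases. In each of them a general period $p\in\Omega_N$ determines a principally polarized abelian variety $J(p)$, whose dimension we denote by $g$.

\begin{enumerate}
\item[(A)] $N\cong M_0^\perp$ for one of the 75 types $M_0$. Let $(Y,\sigma)$ be the 2-elementary K3 surface with period $p$. Then $J(p)$ is the Jacobian of $Y^\sigma$, and we put $\tau_N(p)=\tau_{M_0}(Y,\sigma)$.

\item[(B)] $(r,l,\delta_N)$ is $(r,r+2,1)$ with $1\le r\le10$, or $(6,6,0)$. Then $N$ has index $2$ in some $M_0^\perp$. Let $(Y,\sigma)$ be the surface of type $M_0$ with period $p$, and let $C$ be its fixed curve of positive genus. The sublattice $N$ determines a flat line bundle $\eta$ of order $2$ on $C$ (Lemma \ref{eta}). Then $J(p)$ is the Prym variety of $(C,\eta)$, and we put
$$
\tau_N(p)=\tau_{M_0}(Y,\sigma)\,\rho(C,\eta),\qquad
\rho(C,\eta)=\frac{\tau(\bar\eta)}{\tau(\bar\OO_C)\vol(C)} .
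$$

\item[(C)] $M=\langle2\rangle$, the case of double EPW sextics. Then $J(p)$ is the intermediate Jacobian of an associated Gushel--Mukai threefold \cite{DK}.
\end{enumerate}

As in \cite{Y1}, an automorphic form of weight $(a,b)$ is a section of $\mathcal L^a\otimes J^*\mathcal F_g^b$ invariant under an arithmetic group. Here $\mathcal L$ is the tautological line bundle on $\Omega_N$, $\mathcal F_g$ is the Hodge bundle on the Satake compactification of $\mathcal A_g$, and $J$ is extended to the complement of a subset of codimension $2$.

\begin{thm}\label{main}
Let $(M,\K)$ be any deformation type.
\begin{enumerate}
\item[(1)] In cases {\rm(A)} and {\rm(B)} there is a constant $c_M>0$, independent of $\K$, such that
$$
\tau_{M,\K}=c_M\,\tau_N^{-2(r-9)} .
$$
\item[(2)] In all cases there are an integer $\nu>0$ and an automorphic form $\Phi_N$ of weight $((r-6)\nu,4\nu)$ with divisor $\nu\mathcal D_N$ such that $\tau_{M,\K}$ is a constant multiple of $\|\Phi_N\|^{(r-9)/\nu}$.
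\end{enumerate}
\end{thm}

In case (A) the manifold $X$ need not be birational to a Hilbert square. In case (B) the lattice $N$ is not the anti-invariant lattice of any K3 involution. The factor $\rho$ is a quotient of theta constants (Proposition \ref{theta}). Together with \cite[Theorem 0.1]{MY}, this expresses $\tau_{M,\K}$ explicitly by Borcherds products and Siegel modular forms whenever $M\ne\langle2\rangle$. In case (C) the weight and the divisor determine $\|\Phi_N\|$ up to a constant, but we do not factor $\Phi_N$. We do not evaluate $c_M$.

The independence of $\K$ comes from the following theorem. It answers the question on birational invariance raised in \cite{I3}, and it shows that the two constants in \cite[Theorem 0.3]{I2} are equal.

\begin{thm}[Theorem \ref{chamber}]\label{birational}
If there is a birational map $X\dashrightarrow X'$ which intertwines $\iota$ and $\iota'$, then $\tau(X,\iota)=\tau(X',\iota')$.
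\end{thm}

We also evaluate the rational coefficient of \cite[Theorem 0.1]{I2} on every component of the discriminant.

\begin{thm}\label{singularity}
Let $\delta\in N$ be a wall class. On a disc in $\Omega_N$ with coordinate $s$, meeting $H_\delta$ transversally at a general point $s=0$,
$$
\log\tau_{M,\K}=a_\delta\log|s|^2+O(\log\log|s|^{-1}),\qquad
a_\delta=\begin{cases}(r-9)/2&(\delta^2=-2),\\ 0&(\delta^2=-10).\end{cases}
$$
\end{thm}

Like \cite{Y1,I2}, we compare curvatures and singularities. In \cite{I2} the singularity is found from the residue theorem, which does not separate several components of the discriminant, and the curvature is found from the explicit fixed locus of a Hilbert square. We replace the first step by a local computation on a semistable model, based on Yoshikawa's appendix to \cite{I2}. For the second step we realize $X$ as a moduli space in a K3 category with involution, as in \cite{BO,PPZ2}, and compare $D^b(X)$ with the symmetric square of that category. This comparison is suggested by Galkin's conjecture on the Fano variety of lines, proved by Kemboi--Segal \cite{KS}; see \cite{Kr,LB} for recent related work. We need a weaker statement, in equivariant form, and we prove it directly. Our proof of Theorem \ref{birational} owes the idea of locality to the work of Zhang and Fu--Zhang on the BCOV invariant \cite{Z,FZ}, and the use of a two-component fiber to Bismut \cite{B2}.

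\medskip

Section 1 collects preliminaries. Section 2 proves birational invariance, and Section 3 computes the singularity. In Section 4 we determine the Hodge structure of $F$. The proofs of Theorems \ref{main} and \ref{singularity} are completed in Section 5.

\section{Preliminaries}

\subsection{Curvature and growth}

Put $t=2r-19$, the trace of $\iota$ on $H^{1,1}(X)$. We use freely the Torelli theorem and the equality $\operatorname{Mon}^2=O^+(L_2)$ \cite{Ma}, and the fact that the K\"ahler cone is a chamber for the wall classes of type $(1,1)$ \cite{AV}. Let $\omega_N$ be the Chern form of $\mathcal L$. By \cite[Theorem 2.8]{I2},
\begin{equation}\label{curv}
\begin{gathered}
-dd^c\log\tau_{M,\K}=\frac{(t+1)(t+7)}8\,\omega_N+\omega_F,\\
\omega_F=c_1(H^{1,0}(F))-c_1(H^{0,1}(F))-2c_1(H^{2,0}(F)),
\end{gathered}
\end{equation}
where the Hodge bundles carry their $L^2$-metrics. By \cite[Theorem 2.12, Proposition 2.14]{I2},
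\begin{equation}\label{growth}
\log\tau_{M,\K}=O(\log|s|^{-1})
\end{equation}
on each branch of an algebraic curve in the Baily--Borel compactification which is not contained in the discriminant or the boundary.

A positive function $\varphi$ has \emph{exponent $a$} on a disc if $\log\varphi=a\log|s|^2+O(\log\log|s|^{-1})$. A germ in $\Omega_N$ is called \emph{algebraic} if it is so in a neat arithmetic quotient.

\begin{lem}[cf. {\cite[Lemma 4.3]{I2}}]\label{extend}
Let $H=\{s=0\}$ be a smooth algebraic hypersurface germ in $\Omega_N$. Let $u$ be pluriharmonic off $H$, and $O(\log|s|^{-1})$ on algebraic discs transverse to $H$. Then $u-a\log|s|^2$ extends pluriharmonically across $H$ for some $a\in\mathbb R$.
\end{lem}

\begin{proof}
Take algebraic coordinates $(s,z)$. For a suitable $a$, the function $u-a\log|s|^2$ is the real part of a holomorphic function on $s\ne0$. By the growth condition, its Laurent coefficients of negative degree in $s$ vanish for each $z$.
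\end{proof}

\subsection{Hermitian metrics}

For an equivariant bundle $\xi$ on a compact K\"ahler manifold $Z$ with involution, put $\lambda(Z,\xi)=\lambda_+\otimes\lambda_-^{-1}$, where $\lambda_\pm=\bigotimes_q(\det H^q(Z,\xi)_\pm)^{(-1)^q}$. The Quillen metric on this line is $\|\cdot\|_Q^2=\tau_\iota(\bar\xi)\|\cdot\|^2_{L^2}$. Normalize Bott--Chern classes by $dd^c\widetilde P(h,h')=P(h)-P(h')$. For two choices $h,h'$ of metrics on $TZ$ and $\xi$, the anomaly formula \cite[Theorem 2.5]{B1} reads
\begin{equation}\label{anomaly}
\log\bigl(\|\cdot\|^2_{Q,h}/\|\cdot\|^2_{Q,h'}\bigr)=-\int_{Z^\iota}\widetilde{\Td_\iota\ch_\iota}(h,h').
\end{equation}
We use \eqref{anomaly} as the \emph{definition} of $\|\cdot\|_Q$ when the invariant Hermitian metric on $TZ$ is not K\"ahler.

Let $Z'\subset Z$ be a smooth invariant divisor. Bismut's immersion formula \cite[Theorem 0.1]{B1} computes the logarithm of the norm of
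\begin{equation}\label{immersion}
\lambda(Z,\xi)\cong\lambda(Z,\xi(-Z'))\otimes\lambda(Z',\xi).
\end{equation}
The answer is the integral over $Z^\iota$ of a current which is determined \emph{locally} by the metrics on $TZ$, $\xi$, $\OO(Z')$ and by the canonical section of $\OO(Z')$. The formula remains true for Hermitian metrics. Indeed, the $dd^c$-equation of the Bott--Chern current shows that a change of the metric on $TZ$ changes the integral by exactly the three terms \eqref{anomaly}.

Let $T=T^+\oplus T^-$ with both eigenbundles of rank $2$. Expanding in Chern roots gives, in degree $3$,
\begin{equation}\label{poly}
\begin{gathered}
\bigl[\Td_\iota(T)\ch_\iota(T^\vee)-2\Td(T^+)\bigr]_3=\tfrac1{48}\,c_1(T)\,\Theta(T),\\
\Theta(T)=3c_2(T^-)-5c_2(T^+)+c_1(T^+)c_1(T^-)-c_1(T^-)^2 .
\end{gathered}
\end{equation}

Take nonzero $\alpha\in\lambda(X,\Omega^1_X)$ and $\beta\in\lambda(F,\OO_F)$. Using an invariant K\"ahler metric of volume $1$, put
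$$
|\alpha|^2=\|\alpha\|_{L^2}^2,\qquad
|\beta|^2=\|\beta\|^2_{L^2}\vol(F)^{-1}\vol_{L^2}(H^1(F,\Z))^{1/2}.
$$
These norms do not depend on the metric. By the Hodge--Riemann and Fujiki relations, $|\alpha|$ is induced, up to a constant depending only on $t$, by the absolute values of the determinants of two Hermitian forms: the Beauville--Bogomolov--Fujiki form on $H^{1,1}_\pm$, and $\int_X a\wedge\bar b$ on $H^{1,3}_\pm$. The norm $|\beta|$ is induced by the basis of $H^0(\OO_F)$ given by the components, by the integral Hodge structure $H^1(F,\Z)$, and by $\int_F a\wedge\bar b$ on $H^2(\OO_F)$.

\begin{lem}\label{herm}
Let $\zeta$ be a holomorphic $4$-form on $X$ of $L^2$-norm $1$. For every invariant Hermitian metric on $X$,
$$
\log\tau(X,\iota)=\log\frac{\|\alpha\|_Q^2}{|\alpha|^2}-2\log\frac{\|\beta\|_Q^2}{|\beta|^2}
+\frac1{48}\int_F\log\|\zeta\|^2\;\Theta(TX).
$$
\end{lem}

\begin{proof}
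For a Ricci-flat metric of volume $1$ we have $\|\zeta\|=1$, and this is \eqref{def}. Since $c_1(TX,h)=dd^c\log\|\zeta\|_h^2$, integration by parts gives
$$
\int_F\widetilde{c_1\Theta}(h,h')=\int_F\log\|\zeta\|_h^2\,\Theta(h)-\int_F\log\|\zeta\|_{h'}^2\,\Theta(h').
$$
By \eqref{anomaly} and \eqref{poly}, the right-hand side of the lemma is independent of the metric.
\end{proof}

The last term of Lemma \ref{herm} is the correction term $\log A$ of \cite{I2} with the opposite sign. That sign does not affect the Ricci-flat definition, \eqref{curv} or \eqref{growth}, but it matters in Section 3.

\section{Birational invariance}

\begin{thm}\label{chamber}
The function $\tau_{M,\K}$ on $\Omega^\circ_N$ is the same for all chambers $\K$ of the positive cone of $M$.
\end{thm}

An equivariant birational map induces an equivariant parallel-transport Hodge isometry, so Theorem \ref{birational} follows. After this section we write $\tau_M=\tau_{M,\K}$.

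\begin{proof}
\textbf{Step 1.} It suffices to treat two chambers adjacent along $\delta^\perp$, where $\delta\in M$ is a wall class. If $\delta^2=-2$, the reflection in $\delta$ is a monodromy operator which exchanges the chambers and fixes $N$, so only the marking changes.

Let $\delta^2=-10$. By continuity we may take a period with $\Pic X=M$. The two chambers are then the ample cones of $X$ and of its Mukai flop $X'$ along a plane $P$ \cite[Theorem 5.1]{AV}. Both manifolds contract equivariantly to a variety $\bar X$ with one singular point $x$. By \cite{WW}, the germ $(\bar X,x)$ is that of the cone $\bar O$ of traceless $3\times3$ matrices of rank at most $1$.

Finite groups of automorphisms of an analytic germ with the same linear part are conjugate \cite{Mu}, so we may assume that $\iota$ is linear. It preserves each small resolution and its fixed locus there has pure dimension $2$. Hence $\iota(a)=-\gamma a\gamma^{-1}$ with $\gamma=1$ or $\operatorname{diag}(1,1,-1)$.

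Write $\zeta=w\zeta_0$, where $\zeta_0$ is the square of the standard symplectic form, and let $w=\sum w_k$ be the homogeneous expansion. The radial map $a\mapsto\psi(a)a$ with $\psi^2=\sum 2w_k/(k+2)$ commutes with $\iota$ and pulls $\zeta_0$ back to $\zeta$. So we may also assume $\zeta=\zeta_0$. Transposition is then an involution $\vartheta$ of a neighborhood $\bar U$ of $x$ which commutes with $\iota$, preserves $\zeta$, and exchanges the two resolutions.

\smallskip
\textbf{Step 2.} Let $\Y$ be the blowup of $X\times\PP^1$ along $P\times\{0\}$. Its fibers over $\infty$ and $0$ are $X$ and $\widetilde X+Q$, where $\widetilde X=\operatorname{Bl}_PX$ and $Q$ is exceptional. The strict transform $\mathscr P$ of $P\times\PP^1$ misses $\widetilde X$. Let $\xi$ be the relative logarithmic cotangent bundle. We use primes for the same objects attached to $X'$.

Both $\Y$ and $\Y'$ are small resolutions, by maps $\pi$ and $\pi'$, of the blowup of $\bar X\times\PP^1$ at $(x,0)$. This blowup is singular along a section $S$, near which it is locally the product of $\bar O$ and a disc. In particular $\Y\setminus\mathscr P=\Y'\setminus\mathscr P'$. Moreover, $\vartheta$ gives an isomorphism $\mathscr U\to\mathscr U'$ between the preimages of $\bar U\times\PP^1$, and $Q\subset\mathscr U$.

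Choose $\iota$-invariant metrics on $T\Y$, $\xi$, $\OO(Q)$ and $\OO(\widetilde X)$ over $\Y\setminus\mathscr P$ which are $\vartheta$-invariant on $\mathscr U\setminus\mathscr P$. Modify them near $\mathscr P$ to obtain metrics on $\Y$, and transport the modification to $\Y'$ by $\vartheta$. The two sets of metrics now correspond under $\vartheta$ on $\mathscr U$, and under the identity outside a smaller neighborhood of $\mathscr P$. We arrange that the metric on $\xi|_X$ is dual to that on $TX$.

Using $\OO(X)\cong\OO(Q+\widetilde X)$ and applying \eqref{immersion} three times, we obtain
$$
j:\lambda(X,\Omega^1_X)\cong\lambda(Q,\xi)\otimes\lambda(\widetilde X,\xi(-Q)),
$$
and likewise $j'$. By the locality of the immersion formula, $\|j\|=\|j'\|$.

\smallskip
\textbf{Step 3.} The cotangent bundle of $T^*P$ is an extension of the pullbacks of $TP$ and $\Omega_P^1$. By Bott's theorem, the only higher cohomology of the bundles $TP\otimes\Sym^kTP$ and $\Omega^1_P\otimes\Sym^kTP$ is $H^1(\Omega^1_P)$. Hence
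$$
\pi_*\xi=\pi'_*\xi',\qquad R^1\pi_*\xi=\OO_S=R^1\pi'_*\xi',
$$
where the second identification is by the hyperplane classes, and the higher direct images vanish. The three exact sequences defining $j$ remain exact under $\pi_*$ and $R^1\pi_*$, because $\OO_S$ is flat over $\PP^1$. The Leray spectral sequence therefore gives isomorphisms
$$
\phi_X:\lambda(X,\Omega^1_X)\to\lambda(X',\Omega^1_{X'}),\qquad \phi_Q:\lambda(Q,\xi)\to\lambda(Q',\xi')
$$
with $j'\phi_X=\pm(\phi_Q\otimes1)j$. The automorphism $\vartheta^*\phi_Q$ is induced by an involution, so it equals $\pm1$. As $\vartheta:Q\to Q'$ preserves all the metrics, $\phi_Q$ is a Quillen isometry. Hence so is $\phi_X$.

The map $\phi_X$ also preserves $|\cdot|$. On $H^{1,3}$, and on the classes in $H^{1,1}$ of degree $0$ on $P$, it matches classes with the same pullback to $\widetilde X$. Thus it preserves $\int a\wedge\bar b$ on $H^{1,3}$. On $\det H^{1,1}_\pm$ it agrees up to sign with the Hodge isometry induced by the flop, since that isometry reverses the degree on the plane.

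\smallskip
\textbf{Step 4.} If $\gamma=1$, then $P$ is a component of $F$. Otherwise the image of $F$ in $\bar U$ consists of two smooth branches through $x$; one of them is blown up in $F$, and the other in $F'$. Let $\F\subset\Y$ be the strict transform of $F\times\PP^1$. In both cases $R\pi_*\OO_\F$ and $R\pi'_*\OO_{\F'}$ are the same sheaf, placed in degree $0$.

Steps 2 and 3 thus apply to $(\F,\OO_\F)$, and show that the natural isomorphism $\lambda(F,\OO_F)\to\lambda(F',\OO_{F'})$ is a Quillen isometry. It preserves $|\cdot|$, which is defined by birational invariants of the components.

Finally, the integrals in Lemma \ref{herm} agree for $X$ and $X'$: over $\bar U$ by $\vartheta$, and elsewhere by the identity. So $\tau(X,\iota)=\tau(X',\iota')$.
\end{proof}

\section{The singularity of $\tau_M$ along the discriminant}

Fix a wall class $\delta\in N$ and a very general point $p\in H_\delta$, so that $N\cap p^\perp=\Z\delta$. Put $m=1$ if $\delta^2=-2$ and $m=2$ if $\delta^2=-10$.

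\subsection{A semistable model}

Choose $h\in\K\cap M$ orthogonal to no wall class in $p^\perp$ other than $\pm\delta$. Let $X_0$ be the marked manifold with period $p$ on which $h-\varepsilon\delta$ is K\"ahler for small $\varepsilon>0$. Let $\X\to\varDelta$ be its deformation over a small disc in $\Omega_N$ transverse to $H_\delta$. By the local finiteness of walls, $h$ is ample on $X_s$ for $s\neq0$. So $X_s$ carries an involution of type $(M,\K)$.

By \cite[Theorem 5.1]{AV}, the locus $Z\subset X_0$ contracted by $h$ is a $\PP^m$-bundle $Z\to\Sigma$, where $\Sigma$ is a K3 surface if $m=1$ and a point if $m=2$. On a fiber, $N_{Z/\X}$ is an extension of $\OO$ by $\Omega^1_{\PP^m}$. Transversality makes it nonsplit, so it is $\OO(-1)^{m+1}$ \cite{H}. Therefore $f:\W=\operatorname{Bl}_Z\X\to\varDelta$ is a projective semistable family with
$$
\W_0=A+B,\qquad A=\operatorname{Bl}_ZX_0,\qquad B=Z\times_\Sigma Z^\vee,
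$$
and $D=A\cap B$ is the incidence divisor in $B$.

Contracting $B$ onto $Z^\vee$ gives the flop $\X^+$ of $\X$, whose central fiber has the K\"ahler class $h+\varepsilon\delta$. By the Torelli theorem, the involution of $L_2$ is induced by an isomorphism $\X\cong\X^+$, which takes $Z$ to $Z^\vee$. Hence $\iota$ extends to an involution of $\W$ which preserves $A$ and $B$ and exchanges the two projections of $B$.

We may assume that $f$ is the restriction of an equivariant morphism from a projective manifold to a projective curve. Indeed, $f$ is induced by a map from $\varDelta$ to the fixed locus of an involution of a Hilbert scheme. Lift this map to a log resolution of the Zariski closure of its image, and replace it by an algebraic curve with the same jet of high order. The first-order neighborhood of $\W_0$ and the type of the nearby fibers are unchanged. By Borel's extension theorem, the periods still form a disc transverse to $H_\delta$ at $p$. Then resolve equivariantly in the other fibers.

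At a fixed point in $D$ we can write $f=xy$, where $x$ and $y$ are both invariant or both anti-invariant. So near $\W_0$ the fixed locus is $\F\sqcup\mathscr V$, where $\F\to\varDelta$ is a semistable family of surfaces and $\mathscr V\subset D$. Put
$$
R=\F\cap B,\qquad\Gamma=\F\cap D .
$$
Let $T$ be the relative logarithmic tangent bundle of $\W$ near $\W_0$, with a smooth invariant Hermitian metric. We give the fibers $X_s$ this metric.

\subsection{The singularity of the Quillen metrics}

We shall use two facts about fiber integrals \cite[\S4]{Y2}. The fiber integral of a smooth form is bounded. If $\varphi$ is a closed form of pure type and $\varsigma$ is a section of a Hermitian line bundle with divisor in the central fiber, then
\begin{equation}\label{fiber}
\int_{f^{-1}(s)}\log\|\varsigma\|^2\,\varphi=\Bigl(\int_{\operatorname{div}\varsigma}\varphi\Bigr)\log|s|^2+O(1).
\end{equation}

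\begin{lem}\label{quillen}
Let $\xi$ be an equivariant Hermitian bundle on $\W$, and let $\alpha$ be a frame of its equivariant determinant of cohomology near $0$. Then $\|\alpha\|_Q^2$ has exponent
$$
-\frac1{12}\int_\Gamma\Td_\iota(T)\ch_\iota(\xi)-\int_{\mathscr V}\Td_\iota(T\W)\ch_\iota(\xi).
$$
The same formula holds for the family $\F$, with trivial action and $\mathscr V=\emptyset$.
\end{lem}

\begin{proof}
Resolve the Gauss map of $f$; near $\W_0$ this is the blowup of $D$, with exceptional divisor $E$. The bundle $\ker df$ extends to a bundle $U$ on the resolution. Extend the pullback of $T$ by $U$ away from the fiber over $0$, and let $\widetilde\F$ be the strict transform of the horizontal fixed locus.

For the metric on $U$ induced by a K\"ahler metric of $\W$, Yoshikawa's theorem \cite[Theorem A.4]{I2} gives the exponent
\begin{equation}\label{yos}
-\int_{\widetilde\F}\Td_\iota(U)\bigl(\Td(\OO(-E))-1\bigr)\ch_\iota(\xi)-\int_{\mathscr V}\Td_\iota(T\W)\ch_\iota(\xi).
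\end{equation}
Here we have used that $T\W/U=\OO(-E)$ near the central fiber.

We claim that passing to the metric of $T$ adds $\int_{\widetilde\F}(\Td_\iota(T)-\Td_\iota(U))\ch_\iota(\xi)$. Choose full flags in the two eigenspaces at each generic point of $\widetilde\F$. After a modification, they extend to flags of subbundles of both $T^\pm$ and $U^\pm$. In \eqref{anomaly} we may replace the bundles by their associated graded bundles, at the cost of fiber integrals of smooth forms. Corresponding graded line bundles differ by divisors in the central fiber. Changing them one at a time and applying \eqref{fiber} gives a telescoping sum, which proves the claim.

The natural map from the relative K\"ahler differentials to $T^\vee$ is injective with cokernel $\OO_D$. Hence, in $K$-theory,
$$
U+\OO(-E)-\OO=T+\OO(A)+\OO(B)-\OO(A+B)-\OO .
$$
On the threefold $\widetilde\F$ we have $\Td(\OO(A))\Td(\OO(B))/\Td(\OO(A+B))=1+AB/12$. Adding the claim to \eqref{yos} gives the formula. The proof for $\F$ is the same.
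\end{proof}

\begin{prop}\label{formula}
On $\varDelta$, the function $\tau_M$ has exponent
$$
\frac{\chi(\Gamma)}8+\frac m{48}\Bigl(\int_R\Theta(T)-(\Gamma^2)_R\Bigr)-\int_{\mathscr V}\Td_\iota(T\W)\ch_\iota(T^\vee),
$$
where $\chi$ is the topological Euler number.
\end{prop}

\begin{proof}
After blowing up in the other fibers, $T^\vee$ extends to an equivariant bundle on the compact total space. Apply Lemma \ref{herm} with frames $\alpha,\beta$ of the determinants of $T^\vee$ and $\OO_\F$. Both families are semistable, so $|\alpha|$ and $|\beta|$ have exponent $0$ (\cite[Proposition 1.14]{I2}, \cite[Theorem 4.4]{EFM}).

A relative volume form on the smooth family $\X$ is a section of $\det T^\vee$ with divisor $mB$. By \eqref{fiber}, the last term of Lemma \ref{herm} contributes $\frac m{48}\int_R\Theta(T)$.

By Lemma \ref{quillen}, the Quillen metrics contribute the integral over $\mathscr V$ together with
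$$
-\frac1{12}\int_\Gamma\bigl(\Td_\iota(T)\ch_\iota(T^\vee)-2\Td(T^+)\bigr)
=\int_\Gamma\Bigl(\frac{c_1(T^+)}8-\frac{c_1(T)}{48}\Bigr).
$$
Finally, $\int_\Gamma c_1(T^+)=\chi(\Gamma)$ by adjunction, and $\int_\Gamma c_1(T)=-mB\cdot\Gamma=m(\Gamma^2)_R$.
\end{proof}

\subsection{The value of the exponent}

\begin{prop}\label{exponent}
There is a disc transverse to $H_\delta$ at $p$ on which $\tau_M$ has exponent $(t+1)/4$ if $\delta^2=-2$, and exponent $0$ if $\delta^2=-10$.
\end{prop}

\begin{proof}
We evaluate Proposition \ref{formula}, using $T|_B=T_B(-\log D)$.

Let $m=2$. Then $B=\PP^2\times\PP^2$, and we may assume that $\iota$ is the exchange of the factors. The invariant divisor $D$ is given by a nondegenerate bilinear form on $\C^3$ which is symmetric or skew, hence symmetric. So $R$ is the diagonal, $\Gamma$ is a smooth conic, and $\mathscr V=\emptyset$. The Chern classes of $T^+=T_R(-\log\Gamma)$ have degrees $1,1$, and those of $T^-=TR$ have degrees $3,3$. Thus $\int_R\Theta=9-5+3-9=-2$, and the exponent is $\frac28+\frac2{48}(-2-4)=0$.

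Let $m=1$. Then $A=X_0$, and $\iota_0=\iota|_A$ acts on $H^2(X_0)$ as the given involution of $L_2$ composed with the reflection in $\delta$. We have $B=Z\times_\Sigma Z$, the divisor $D$ is the diagonal, and $\iota(z,z')=(\iota_0z',\iota_0z)$.

The symplectic form of $X_0$ restricts on $Z$ to the pullback of that of $\Sigma$, so $\iota_0$ is antisymplectic on $\Sigma$. Restriction to $Z$ gives a map $\delta^\perp\otimes\Q\to H^2(\Sigma,\Q)$. It is injective by the Fujiki relation, and hence bijective. So $\iota_0$ has trace $t-1$ on $H^2(\Sigma)$, and the Lefschetz formula gives
$$
\chi(\Sigma^{\iota_0})=t+1 .
$$

It remains to see that each component $C$ of $\Sigma^{\iota_0}$ contributes $\chi(C)/4$. The fixed locus of $B$ over $C$ is the graph $R_C\cong Z|_C$ of $\iota_0$. On this ruled surface put $k=c_1(TC)$ and $\gamma=c_1(T_{R_C/C})$, so that $k^2=\gamma^2=0$ and $k\gamma=2\chi(C)$. Note that $c_1(N_{C/\Sigma})=-k$.

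Suppose that $\iota_0$ acts nontrivially on $Z|_C$. Then $R_C\subset R$, and $\Gamma\cap R_C$ is an \'etale double cover of $C$, numerically equivalent to $\gamma$. We have $c_1(T^+)=k$ and $c_2(T^+)=0$, while $T^-$ has Chern roots $\gamma,-k$. Hence $\Theta=-3k\gamma+k\gamma+2k\gamma=0$, and the contribution is $2\chi(C)/8$.

Suppose that $\iota_0$ acts trivially on $Z|_C$. Then $R_C\subset D$ is a component of $\mathscr V$, and its normal bundle in $\W$ has Chern roots $-k,\gamma,-\gamma$. Also $T|_D$ is an extension of $TD$ by $\OO_D$. Therefore
$$
\Td_\iota(T\W)=\tfrac18\bigl(1+\tfrac\gamma2\bigr),\qquad
\ch_\iota(T^\vee)=1+e^{-k}+e^{-\gamma}-e^{k}=2-2k-\gamma ,
$$
and the contribution is $k\gamma/8=\chi(C)/4$.
\end{proof}

\section{The Hodge structure of the fixed surface}

\subsection{Lattices and K3 categories}

Write $L_2=v^\perp$ in the Mukai lattice, with $v^2=2$, and extend the involution by $v\mapsto v$. The anti-invariant lattice is $N$. The invariant lattice $\widetilde M$ has signature $(2,r)$. Both are 2-elementary, with the same $l$ and $\delta_N$.

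We use Nikulin's results \cite[Theorems 3.6.2, 3.6.3]{N}: an indefinite even 2-elementary lattice is determined by its signature, length and parity, and every isometry of its discriminant form lifts.

\begin{lem}\label{lattice}
Exactly one of the cases {\rm(A)}, {\rm(B)}, {\rm(C)} occurs.
\end{lem}

\begin{proof}
We have $l\equiv r\bmod2$ and $l\le\min(r+2,22-r)$. If $l=r+2$, then $r\le10$ and $\widetilde M(\frac12)$ is unimodular. It is odd because it contains $v$, so $\delta_N=1$. The case $r=0$ is (C).

Let $l\le r$. Nikulin's existence conditions for the signature $(2,r)$ imply those for $(1,r-1)$ with the same $l$ and $\delta_N$, unless $l=r$, $\delta_N=0$ and $r\equiv6\bmod8$. This exception is $(6,6,0)$. Otherwise the resulting hyperbolic lattice $M_0$ glues with $N$ to the K3 lattice, which is case (A).

For the triples listed in (B), there is a type $M_0$ with invariants $(r,l-2,\delta_N)$, and $\widetilde M\cong M_0\oplus U(2)$. An isotropic element of the discriminant group of $U(2)$ then defines an overlattice of $N$ isometric to $M_0^\perp$.
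\end{proof}

In case (B), fix such an overlattice $N_0=M_0^\perp$, and let $\Pic Y=M_0$. The surface $Y/\sigma$ is rational. By the Artin--Mumford sequence \cite{AM}, each $\eta\in H^1(C,\Z/2)$ is the residue of a unique Brauer class $\beta_\eta$ on the stack $[Y/\sigma]$. Let $\alpha_\eta\in\operatorname{Br}(Y)[2]=\operatorname{Hom}(N_0,\Z/2)$ be its pullback.

Since period equals index on surfaces \cite{dJ}, $\beta_\eta$ is represented by a $\sigma$-equivariant $\PP^1$-bundle $W\to Y$. For $\eta\neq0$, the fixed locus of $W$ over $C$ is the double cover $\widetilde C$ defined by $\eta$.

\begin{lem}\label{eta}
There is a unique $\eta$ with $\ker\alpha_\eta=N$.
\end{lem}

\begin{proof}
Since $H^2(\Z/2,\C^*)=0=H^1(\Z/2,\Pic Y)$, the map $\eta\mapsto\alpha_\eta$ is injective. The lattice $\ker\alpha_\eta$ is the anti-invariant lattice of $\sigma$ on the twisted Mukai lattice of $(Y,\alpha_\eta)$, so it is 2-elementary. For $b\in N_0^\vee$, the kernel of $(b,\cdot)\bmod2$ is 2-elementary if and only if $b\in N_0$. There are $|N_0/2N_0^\vee|=2^{2g(C)}$ such characters, so all of them are attained.
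\end{proof}

A lift of $\beta_\eta$ to $H^2([Y/\sigma],\Z/2)$ determines both classes topologically: $\alpha_\eta$ by restriction to $Y$, and $\eta$ as the $H^1\otimes H^1$ component of the restriction to $C\times B(\Z/2)$. By uniqueness, $\eta$ extends to all periods outside $\mathcal D_{N_0}$.

\medskip

We shall let equivariant functors act on the cohomology of fixed loci. Let $Z$ be a projective manifold with commuting actions of an involution $\sigma$ and of a group $G$ of order at most $2$. Put
$$
H_\sigma([Z/G])=\bigoplus_{\gamma\in G}H^*(Z^{\sigma\gamma},\Q)^G,
$$
and grade its complexification by $p-q$. By the Atiyah--Segal decomposition, this is the part of the topological $K$-theory $K^*_{G\times\langle\sigma\rangle}(Z)_\Q$ on which the sign character of $\langle\sigma\rangle$ acts by $-1$. So $\sigma$-equivariant Fourier--Mukai kernels act on it, additively and compatibly with composition. They preserve $p-q$ by the Lefschetz--Riemann--Roch theorem. For an invariant admissible subcategory $\CC$, let $H_\sigma(\CC)$ be the image of its projection kernel.

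\begin{lem}\label{category}
Let $(X,\iota)$ have very general period $p$, and put $V=H^1(J(p),\Q)$. There are a projective manifold $W$ with an involution $\sigma$ and an invariant admissible K3 category $\CC\subset D^b(W)$ with the following properties.
\begin{enumerate}
\item[(1)] $X$ is a moduli space of stable objects $E_x\in\CC$, and $\sigma^*E_x\cong E_{\iota x}$.
\item[(2)] $H_\sigma(\CC)\cong V\oplus\Q^e$, where $\Q^e$ has $p=q$ and $e-2g=t-1$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (A) take $W=Y$ and $\CC=D^b(Y)$. Then (2) follows from $\chi(Y^\sigma)=2r-20$.

In case (B) take the $\PP^1$-bundle $W$ above and $\CC=D^b(Y,\alpha_\eta)$, so that $D^b(W)=\langle\CC,D^b(Y)\rangle$. Then $H^*(W^\sigma)\cong H_\sigma(\CC)\oplus H^*(Y^\sigma)$. The locus $W^\sigma$ consists of $\widetilde C$ and rational varieties, and $\chi(W^\sigma)=2\chi(Y^\sigma)$. This gives (2).

In case (C) take a special Gushel--Mukai fourfold $W$ with period $p$ \cite{DK}, its covering involution, and its Kuznetsov component. Then $W^\sigma$ is a Gushel--Mukai threefold. Its even cohomology is accounted for by the four exceptional bundles of $W$. So $H_\sigma(\CC)=H^3(W^\sigma)$, $e=0$ and $g=10$.

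In each case the Mukai lattice of $\CC$ has transcendental part $(N,p)$ and algebraic part isometric to $\widetilde M$, and $\sigma$ acts on them by $-1$ and $+1$. Isometries of the discriminant form of $\widetilde M$ lift; this is also clear for $\widetilde M=\langle2\rangle^{\oplus2}$. Hence $H^2(X,\Z)$ is Hodge isometric to $v^\perp$ for an algebraic Mukai vector $v$ of square $2$. By the Torelli theorem and \cite[Theorem 1.2]{BM}, or \cite[Theorem 1.5]{PPZ1} in case (C), $X$ is a moduli space of stable objects of class $v$.

The stability condition is fixed by $\sigma$. In case (C) this is \cite[Theorem 8.2]{PPZ2}. In the other cases $\sigma$ fixes all central charges, hence the geometric stability conditions, hence their connected component. So $\sigma^*$ induces an involution of $X$. It has the same action on $H^2$ as $\iota$, and therefore equals $\iota$.
\end{proof}

\subsection{The symmetric square}

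Let $\CC^{(2)}=(\CC\boxtimes\CC)^{\mathfrak S_2}\subset D^b([W^2/\mathfrak S_2])$. Its Serre functor is $[4]$. The endomorphisms of its identity kernel are the scalars, since $HH^0(\CC)=\C$ and the transposition contributes $HH^{-2}(\CC)=0$. We identify functors with their kernels, and call a kernel \emph{split} if it is an external tensor product of two objects. The categories of kernels have the Krull--Schmidt property.

The Brauer class on $X$ which twists the universal object is killed by $\chi(E_x,E_y)=-2$. So the objects $G_x=E_x\boxtimes E_x$ form an untwisted family, which defines a functor
$$
\Psi:D^b(X)\to\CC^{(2)}.
$$
Its left and right adjoints coincide; call them $\Psi^*$. Since $\operatorname{Ext}^*(G_x,G_y)=\Sym^2\operatorname{Ext}^*(E_x,E_y)$ in the graded sense, the $G_x$ are simple, have no negative self-extensions, and are pairwise non-isomorphic. In particular $\operatorname{End}\Psi=\C$.

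It also follows that $(\iota\times\sigma)^*\Psi\cong\Psi\otimes L$ for some $L\in\Pic X$ with $L\otimes\iota^*L\cong\OO$. As $\Pic X=M$, the bundle $L$ is trivial. A simple invariant object can be linearized, so we may regard $\Psi$ as an equivariant kernel.

\begin{prop}\label{kernels}
\begin{enumerate}
\item[(1)] $\Psi^*\Psi\cong\id\oplus(L_1\boxtimes L_2)[2]$ for some line bundles $L_1,L_2$ on $X$.
\item[(2)] The counit $\Psi\Psi^*\to\id$ splits, and $\Psi\Psi^*\cong\id\oplus\mathcal T$, where $\mathcal T$ is a direct sum of split kernels.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $K$ be the complex on $X\times X$ with fibers $R\operatorname{Hom}(E_x,E_y)$. Locally $\Psi^*\Psi=(\Sym^2K)[4]$. Off the diagonal $\Delta$, the complex $K$ is a bundle of rank $2$ in degree $1$, so $\Sym^2K$ is a line bundle in degree $2$.

Near a point of $\Delta$ we argue as Mukai does \cite{Muk}. A minimal model of $K$ is
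$$
\OO e_0\xrightarrow{\ a\ }\mathcal E\xrightarrow{\ b\ }\OO e_2,\qquad\operatorname{rk}\mathcal E=4 .
$$
The Kodaira--Spencer isomorphism and Serre duality show that the components of $a$, and those of $b$, minimally generate the ideal of $\Delta$. Since $ba=0$, exactness of the Koszul complex gives $b=\varpi(a,\cdot)$ with $\varpi$ alternating, and $\varpi$ is nondegenerate. Now $\Sym^2K$ is
$$
\OO e_0^2\to\mathcal Ee_0\to{\textstyle\bigwedge^2}\mathcal E\oplus\OO e_0e_2\to\mathcal Ee_2\to\OO e_2^2 .
$$
Put $i(z)=z+\varpi(z)e_0e_2$ for $z\in\bigwedge^2\mathcal E$. Then $d(ue_0)=i(a\wedge u)$, and
$$
d\,i(u\wedge w)=\bigl(\varpi(a,u)w-\varpi(a,w)u+\varpi(u,w)a\bigr)e_2 .
$$
The bracket is the image of $a\wedge u\wedge w$ under the isomorphism $\bigwedge^3\mathcal E\cong\mathcal E$ given by $\varpi$. So replacing the middle term by $i(\bigwedge^2\mathcal E)$ gives a subcomplex isomorphic to the Koszul complex of $a$, with quotient $\OO[-2]$.

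Thus $\Psi^*\Psi$ has two cohomology sheaves. In degree $-2$ it is a line bundle, which is of the form $L_1\boxtimes L_2$ because $H^1(\OO_X)=0$. In degree $0$ it is a line bundle on $\Delta$, which is trivial by Serre duality. The extension class lies in $\operatorname{Ext}^3(\OO_\Delta,L_1\boxtimes L_2)$, and this group vanishes because $\Delta$ has codimension $4$.

(2) By (1), $\Psi\Psi^*\Psi\cong\Psi\oplus\mathcal S$ with $\mathcal S=L_1\boxtimes\Psi(L_2)[2]$. The object $\Psi(L_2)$ has finitely many indecomposable summands, while there are infinitely many $G_x$. So $\Psi$ is not a summand of $\mathcal S$, and every composite $\Psi\to\mathcal S\to\Psi$ vanishes.

Consider the unit and the counit $\id\to\Psi\Psi^*\to\id$. After composition with $\Psi$ they become a split injection $\Psi\to\Psi\oplus\mathcal S$ and a split surjection $\Psi\oplus\mathcal S\to\Psi$. By the previous paragraph their $\Psi$-components are nonzero, and so is their composite. Hence $\id\to\Psi\Psi^*\to\id$ is a nonzero scalar, and $\Psi\Psi^*\cong\id\oplus\mathcal T$.

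By cancellation $\mathcal T\Psi\cong\mathcal S$. So $\mathcal T$ is a summand of the split kernel $\mathcal T\Psi\Psi^*\cong\mathcal S\Psi^*$. An external product of indecomposable objects is indecomposable, because the tensor product of their finite-dimensional local Ext-algebras is local. Hence $\mathcal T$ is a sum of split kernels.
\end{proof}

For a rational vector space $H$ whose complexification is graded by $p-q$, let $H^{\rm tr}$ be its quotient by the rational classes with $p=q$.

\begin{thm}\label{hodge}
For a very general period, there is a rational isomorphism preserving $p-q$
$$
H^*(F,\Q)^{\rm tr}\cong\bigl({\textstyle\bigwedge^2}V\bigr)^{\rm tr}\oplus V^{\oplus e}.
$$
\end{thm}

\begin{proof}
Both splittings in Proposition \ref{kernels} can be made equivariant by averaging. An equivariantly indecomposable summand of $\mathcal T$ or of $L_1\boxtimes L_2$ is of one of two kinds. It may be induced, of the form $\mathcal Q\oplus\sigma^*\mathcal Q$. Then it is isomorphic to its twist by the sign character, and it acts by zero on $H_\sigma$. Otherwise it is a product of two invariant indecomposable objects. These can be linearized, and the linearization of the product is unique up to sign. The image of such a kernel is spanned by an algebraic class.

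In both cases the action on $H_\sigma^{\rm tr}$ vanishes. Hence $\Psi$ induces an isomorphism $H^*(F,\Q)^{\rm tr}\cong H_\sigma(\CC^{(2)})^{\rm tr}$. Now
$$
H_\sigma([W^2/\mathfrak S_2])=\Sym^2H^*(W^\sigma,\Q)\oplus H^*(W,\Q)^\sigma .
$$
In all three cases the second summand has $p=q$. The projection onto $\CC^{(2)}$ preserves both summands, and its image in the first is the graded symmetric square of $H_\sigma(\CC)=V\oplus\Q^e$. This proves the theorem.
\end{proof}

\begin{cor}\label{curvature}
Let $\omega_V$ be the Chern form of $V^{1,0}$ with its Hodge metric. Then
$$
-dd^c\log\tau_M=2(r-9)\Bigl(\frac{r-6}4\,\omega_N+\omega_V\Bigr).
$$
\end{cor}

\begin{proof}
Trivialize the local systems over a small ball. There are countably many rational linear maps, and each respects $p-q$ over a closed analytic subset. By Baire's theorem, one of the maps given by Theorem \ref{hodge} does so over the whole ball. It gives
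$$
H^{1,0}(F)\oplus H^{2,1}(F)\cong(V^{1,0})^{\oplus e},\qquad H^{2,0}(F)\cong{\textstyle\bigwedge^2}V^{1,0}.
$$
The Chern forms of Hodge bundles do not depend on the polarization, and $H^{2,1}(F)$ is dual to $H^{0,1}(F)$. So $\omega_F=(e-2(g-1))\omega_V=(t+1)\omega_V$. Substitute this into \eqref{curv}.
\end{proof}

\section{Comparison of the invariants}

\subsection{The function $\tau_N$}

For each of the 75 types, $\tau_{M_0}=\|\Phi_{M_0}\|^{-1/2\nu}$ for an automorphic form $\Phi_{M_0}$ of weight $((r-6)\nu,4\nu)$ with divisor $\nu\mathcal D_{M_0^\perp}$; see \cite{Y1} and \cite[Introduction]{MY}. This gives case (A) of the following proposition.

\begin{prop}\label{tauN}
In cases {\rm(A)} and {\rm(B)} we have $dd^c\log\tau_N=\frac{r-6}4\omega_N+\omega_V$. Let $d\in M_0^\perp$ be a root. On a disc transverse to $H_d$ at a general point, $\tau_N$ has exponent $-\frac14$ if $d\in N$, and exponent $0$ otherwise.
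\end{prop}

\begin{proof}
Consider case (B). The bundles $\eta$ and $\OO_C$ have the same Chern forms. So $\rho$ is independent of the metric on $C$, and the curvature formula for Quillen metrics gives $dd^c\log\rho=\omega_V-c_1(H^{1,0}(C))$. This proves the first assertion.

Over the disc, contract the $(-2)$-curve of class $\pm d$ in the central K3 surface. The family is then locally $x^2+y^2+z^2=s^2$, and $\sigma$ acts by $-1$ on one or on all three of $x,y,z$ \cite[\S2]{Y1}. The vanishing sphere has class $\pm d$.

If $\sigma$ changes all three signs, the fixed curve does not degenerate, so $\rho$ has exponent $0$. The sphere maps to $[Y/\sigma]$ through $\mathbb{RP}^2$, so $\alpha_\eta(d)=0$.

If $\sigma$ changes one sign, the fixed curve acquires a node, whose vanishing cycle $\gamma$ is the equator of the sphere. Modulo $2$, the two hemispheres cancel in $[Y/\sigma]$, and the sphere is homologous to the product of $\gamma$ with the nontrivial loop of $B(\Z/2)$. Hence $\alpha_\eta(d)=\eta(\gamma)$. If $\gamma$ does not lie on $C$, this value is zero and $\rho$ has exponent $0$.

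Suppose that $\gamma\subset C$. We have
\begin{equation}\label{rho}
2\rho=\frac{\tau(\bar\OO_{\widetilde C})\vol(\widetilde C)}{\bigl(\tau(\bar\OO_C)\vol(C)\bigr)^2}.
\end{equation}
Use a smooth metric on the relative dualizing sheaf of $C$, and its pullback to the admissible cover $\widetilde C$. By Bismut--Bost \cite[Th\'eor\`emes 2.1, 2.2]{BB} and base change, each node $xy=s^k$ contributes $-k/12$ to the exponent of $\tau(\bar\OO)\vol$. The curve $C$ has one node with $k=2$. If $\eta(\gamma)=0$, then $\widetilde C$ has two such nodes, and $\rho$ has exponent $0$. If $\eta(\gamma)\ne0$, then $\widetilde C$ has one node with $k=1$, and $\rho$ has exponent $-\frac1{12}+\frac4{12}=\frac14$.

Since $\tau_{M_0}$ always has exponent $-\frac14$ and $N=\ker\alpha_\eta$, the proposition follows.
\end{proof}

For a theta characteristic $\kappa$ on a curve with period matrix $\Pi$, put $\|\theta_\kappa\|^2=(\det\operatorname{Im}\Pi)^{1/2}|\theta_\kappa(\Pi)|^2$.

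\begin{prop}\label{theta}
Suppose that $h^0(\kappa)=h^0(\kappa\otimes\eta)=0$, and let $\tilde\kappa$ be the pullback of $\kappa$ to $\widetilde C$. Then, with a constant $c$ depending only on the genus,
$$
\rho(C,\eta)=c\left(\frac{\|\theta_\kappa\|\,\|\theta_{\kappa\otimes\eta}\|}{\|\theta_{\tilde\kappa}\|}\right)^4 .
$$
\end{prop}

\begin{proof}
The bosonization formula \cite{BN} states that $\tau(\bar\kappa)^{-2}$ is a constant multiple of $\tau(\bar\OO_C)\vol(C)\|\theta_\kappa\|^4$. Apply it to the three terms of $\tau(\bar{\tilde\kappa})=\tau(\bar\kappa)\tau(\bar\kappa\otimes\bar\eta)$, and use \eqref{rho}.
\end{proof}

For the types $M_0$ occurring in (B), no even theta constant vanishes identically \cite[Theorem 0.1]{MY}. So at a general period, any $\kappa$ with $\kappa$ and $\kappa\otimes\eta$ even can be used.

\subsection{The cusps for $r=18,19$}

In these two cases the Baily--Borel boundary is a divisor. Let $G_M\subset O^+(N)$ be the group of isometries which extend to monodromy operators of $L_2$. By Theorem \ref{chamber}, $\tau_M$ is $G_M$-invariant. We write $I_{a,b}$ for the odd unimodular lattice of signature $(a,b)$.

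\begin{lem}\label{cusps}
If $r=18$ or $19$, then $G_M$ acts transitively on the maximal isotropic sublattices of $N$.
\end{lem}

\begin{proof}
The lattice $M$ is 2-elementary. The discriminant groups satisfy either $A_M=A_N(-1)\oplus\Z/2$, or $A_N=A_M(-1)\oplus\langle w\rangle$ with $w^2=-\frac12$. By Nikulin's lifting theorem, $G_M$ is $O^+(N)$ in the first case and the stabilizer of $w$ in the second. The possible $N$ are
$$
U\oplus\langle2\rangle,\quad I_{2,1}(2);\qquad U^{\oplus 2},\quad U\oplus U(2),\quad U(2)^{\oplus 2},\quad U\oplus I_{1,1}(2),\quad I_{2,2}(2).
$$
Only the last has more than one element $w\in A_N$ with $w^2=-\frac12$.

A primitive isotropic vector $e\in N$ lies in an orthogonal summand $P=\langle e,f\rangle$ isometric to $U$, $U(2)$ or $I_{1,1}(2)$. Indeed, we take $(e,f)=1$ if possible, and otherwise $f\in2N^\vee$ with $(e,f)=2$. In each of these three lattices an isometry exchanges the two isotropic lines. Also $-1_P$ exchanges the two components of the period domain and acts trivially on $A_N$.

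A maximal isotropic sublattice $\Lambda\ni e$ is the sum of $\Z e$ and a maximal isotropic sublattice of $P^\perp$. This proves the lemma whenever $N$ determines the isometry classes $\{P,P^\perp\}$. For $I_{2,1}(2)$ we can always arrange $P\cong U(2)$, by adding a generator of $P^\perp$ to $f$ if necessary.

Let $N=I_{2,2}(2)$, and let $w=f/2$ have square $-\frac12$. The characteristic class of $N(\frac12)$ modulo $2$ lies in $\Lambda/2\Lambda$; choose a primitive $e\in\Lambda$ representing it. Then $(e,f)\equiv2\bmod4$. Changing $f$ modulo $2N$, we obtain $(e,f)=2$ and $f^2=-2$. Now $P^\perp\cong U(2)$. So all pairs $(\Lambda,w)$ are equivalent under $O^+(N)$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{singularity}}

\textbf{Step 1.} In cases (A) and (B), put
$$
u=\log\tau_M+2(r-9)\log\tau_N .
$$
By Corollary \ref{curvature} and Proposition \ref{tauN}, $u$ is pluriharmonic off the hyperplanes of the wall classes of $N$ and of the roots of $M_0^\perp$. By \eqref{growth}, Lemma \ref{extend} applies at a general point of each of them. We compute the coefficient $a$ from Propositions \ref{exponent} and \ref{tauN}.

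For a root of $N$ it is $\frac{t+1}4-\frac{2(r-9)}4=0$. For a wall class of square $-10$, the function $\tau_M$ has exponent $0$ and $\tau_N$ is smooth. For a root of $M_0^\perp$ outside $N$, the function $\tau_M$ is smooth and $\tau_N$ has exponent $0$.

So $u$ extends across the hyperplanes outside codimension $2$, and hence to a pluriharmonic function on all of $\Omega_N$. It is invariant under an arithmetic group.

\smallskip
\textbf{Step 2.} If $r\le17$, the Baily--Borel boundary has codimension at least $2$. Then $u$ extends to the compactification and is constant. If $r=20$, then $\Omega_N$ is a point.

Let $r=18$ or $19$. We are in case (A), $u$ is $G_M$-invariant, and $\Omega_N$ is $\mathbb H\times\mathbb H$ or $\mathbb H$. Restrict $u$ to $\mathbb H$, or to a general slice $\mathbb H\times\{z'\}$ or $\{z'\}\times\mathbb H$. We obtain a harmonic function on a modular curve. It has logarithmic growth at the cusps, by \eqref{growth} and the formula of \cite{MY}. So at each cusp $u=c\operatorname{Im}z+O(1)$, where $z$ is a coordinate on $\mathbb H$ sending that cusp to $i\infty$.

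The number $c$ is a period of $d^cu$, so it does not depend on $z'$. Its sign therefore depends only on the maximal isotropic sublattice defining the cusp. By Lemma \ref{cusps}, all these signs agree. Hence $u$ is bounded above or below on the modular curve, and is constant there. This holds for both families of slices, so $u$ is constant. This proves Theorem \ref{main}(1).

\smallskip
\textbf{Step 3.} In case (A), Theorem \ref{main}(2) holds with $\Phi_N=\Phi_{M_0}$. In case (C), put $\tau_N=\tau_M^{1/18}$. In cases (B) and (C) we now argue as in \cite[\S7]{Y1}.

Let $\psi$ be a local frame of $\mathcal L^{(r-6)\nu}\otimes J^*\mathcal F_g^{4\nu}$, with $\nu$ sufficiently divisible. Its Petersson norm has exponent $0$ on transverse discs. By Proposition \ref{tauN} in case (B), and by Corollary \ref{curvature} in case (C), the function $\log(\tau_N^{-4\nu}/\|\psi\|^2)$ is pluriharmonic off a divisor. By Lemma \ref{extend} and Propositions \ref{exponent} and \ref{tauN}, its only singularity in codimension $1$ is $\nu\log|s|^2$ along $\mathcal D_N$.

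The complement of a subset of codimension $2$ in $\Omega_N$ is simply connected. Hence $\tau_N^{-4\nu}=\|\Phi_N\|^2$ for a section $\Phi_N$ with divisor $\nu\mathcal D_N$. This section is automorphic with a unitary character. Since $\operatorname{rk}N\ge12$, the arithmetic group has finite abelianization, and the character disappears on passing to a power of $\Phi_N$. This proves Theorem \ref{main}(2).

Theorem \ref{singularity} follows by restricting the formula in Theorem \ref{main}(2) to a transverse disc. \qed

\begin{thebibliography}{PPZ2}
\small

\bibitem[AV]{AV} E. Amerik and M. Verbitsky, \emph{MBM classes and contraction loci on low-dimensional hyperk\"ahler manifolds of $K3^{[n]}$ type}, arXiv:1907.13256.

\bibitem[AM]{AM} M. Artin and D. Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. \textbf{25} (1972).

\bibitem[BM]{BM} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014).

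\bibitem[BO]{BO} T. Beckmann and G. Oberdieck, \emph{Equivariant categories and fixed loci of holomorphic symplectic varieties}, preprint, 2020.

\bibitem[B1]{B1} J.-M. Bismut, \emph{Equivariant immersions and Quillen metrics}, J. Differential Geom. \textbf{41} (1995).

\bibitem[B2]{B2} J.-M. Bismut, \emph{Quillen metrics and singular fibres in arbitrary relative dimension}, J. Algebraic Geom. \textbf{6} (1997).

\bibitem[BB]{BB} J.-M. Bismut and J.-B. Bost, \emph{Fibr\'es d\'eterminants, m\'etriques de Quillen et d\'eg\'en\'erescence des courbes}, Acta Math. \textbf{165} (1990).

\bibitem[BN]{BN} J.-B. Bost and P. Nelson, \emph{Spin-$1/2$ bosonization on compact surfaces}, Phys. Rev. Lett. \textbf{57} (1986).

\bibitem[DK]{DK} O. Debarre and A. Kuznetsov, \emph{Gushel--Mukai varieties: linear spaces and periods}, Kyoto J. Math. \textbf{59} (2019); \emph{Gushel--Mukai varieties: intermediate Jacobians}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020).

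\bibitem[dJ]{dJ} A. J. de Jong, \emph{The period-index problem for the Brauer group of an algebraic surface}, Duke Math. J. \textbf{123} (2004).

\bibitem[EFM]{EFM} D. Eriksson, G. Freixas i Montplet and C. Mourougane, \emph{BCOV invariants of Calabi--Yau manifolds and degenerations of Hodge structures}, Duke Math. J. \textbf{170} (2021).

\bibitem[FZ]{FZ} L. Fu and Y. Zhang, \emph{Motivic integration and birational invariance of BCOV invariants}, Selecta Math. \textbf{29} (2023).

\bibitem[H]{H} D. Huybrechts, \emph{Birational symplectic manifolds and their deformations}, J. Differential Geom. \textbf{45} (1997).

\bibitem[I1]{I1} D. Imaike, \emph{Analytic torsion for irreducible holomorphic symplectic fourfolds with involution, I: Construction of an invariant}, arXiv:2406.18023.

\bibitem[I2]{I2} D. Imaike, \emph{Analytic torsion for irreducible holomorphic symplectic fourfolds with involution, II: the singularity of the invariant}, with an appendix by K.-I. Yoshikawa, arXiv:2411.13911.

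\bibitem[I3]{I3} D. Imaike, \emph{Analytic torsion for irreducible holomorphic symplectic fourfolds with involution, III: relation with the BCOV invariant}, arXiv:2412.00041.

\bibitem[J]{J} M. Joumaah, \emph{Non-symplectic involutions of irreducible symplectic manifolds of $K3^{[n]}$-type}, Math. Z. \textbf{283} (2016).

\bibitem[KS]{KS} K. Kemboi and E. Segal, \emph{The Fano of lines, the Kuznetsov component, and a flop}, preprint, 2025.

\bibitem[Kr]{Kr} A. Krug, \emph{Embeddings of derived categories of moduli spaces into symmetric powers}, arXiv:2610.10708.

\bibitem[LB]{LB} L. Li Bassi, \emph{The categorical Hilbert square and the two double EPW sextics of a Gushel--Mukai fourfold}, arXiv:2612.00526.

\bibitem[MY]{MY} S. Ma and K.-I. Yoshikawa, \emph{K3 surfaces with involution, equivariant analytic torsion, and automorphic forms on the moduli space IV}, arXiv:1506.00437.

\bibitem[Ma]{Ma} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, Complex and Differential Geometry, Springer, 2011.

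\bibitem[Muk]{Muk} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, Vector Bundles on Algebraic Varieties (Bombay, 1984), Tata Institute, 1987.

\bibitem[M\"u]{Mu} G. M\"uller, \emph{Reduktive Automorphismengruppen analytischer $\C$-Algebren}, J. Reine Angew. Math. \textbf{364} (1986).

\bibitem[N]{N} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980).

\bibitem[PPZ1]{PPZ1} A. Perry, L. Pertusi and X. Zhao, \emph{Stability conditions and moduli spaces for Kuznetsov components of Gushel--Mukai varieties}, arXiv:1912.06935.

\bibitem[PPZ2]{PPZ2} A. Perry, L. Pertusi and X. Zhao, \emph{Moduli spaces of stable objects in Enriques categories}, arXiv:2305.10702.

\bibitem[WW]{WW} J. Wierzba and J. A. Wi\'sniewski, \emph{Small contractions of symplectic 4-folds}, Duke Math. J. \textbf{120} (2003).

\bibitem[Y1]{Y1} K.-I. Yoshikawa, \emph{K3 surfaces with involution, equivariant analytic torsion, and automorphic forms on the moduli space}, Invent. Math. \textbf{156} (2004).

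\bibitem[Y2]{Y2} K.-I. Yoshikawa, \emph{On the singularity of Quillen metrics}, Math. Ann. \textbf{337} (2007).

\bibitem[Z]{Z} Y. Zhang, \emph{An extension of BCOV invariant}, arXiv:1905.03964.

\end{thebibliography}

\end{document}
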